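\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oX}{\overline{X}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\law}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\pr}{\stackrel{\mathbb P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The multilevel error for L\'evy driven SDEs: a short proof]{A short proof of the limit theorems for the multilevel error of SDEs driven by a pure jump L\'evy process}
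\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Alaya, Kebaier and Ngo found the sharp rates and the limit laws of the difference $X^n-X^{nm}$ between two Euler schemes for an equation driven by a pure jump L\'evy process. We give a short new proof of their theorems. The four regimes with a logarithmic rate are treated together, with no truncation of the small jumps: an $m$-step induction on a characteristic function reduces them to the tails of the multiplicative convolution of the L\'evy measure with itself. In the remaining regime, a coupling reduces the problem to a pathwise Taylor expansion. The coefficient needs two derivatives instead of three, and the last regime is extended to all drivers of finite variation.
\end{abstract}

\maketitle

\section{Introduction}

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let $Y$ be a real L\'evy process with characteristics $(b,0,F)$, so that
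\[
\E e^{\ii\lambda Y_t}=e^{t\psi(\lambda)},\qquad
\psi(\lambda)=\ii b\lambda+\int\big(e^{\ii\lambda x}-1-\ii\lambda x\one_{\{|x|\le1\}}\big)F(dx).
\]
With $\eta_n(t)=[nt]/n$, the equation under study and its Euler scheme are
\[
X_t=x_0+\int_0^tf(X_{s-})\,dY_s,\qquad X^n_t=x_0+\int_0^tf(X^n_{\eta_n(s-)})\,dY_s,\qquad t\in[0,1].
\]
Fix an integer $m\ge2$. The multilevel Monte Carlo method of Giles \cite{Gil} leads to the error
\[
U^{n,m}=X^n_{\eta_{nm}}-X^{nm}_{\eta_{nm}}.
\]

When the driver has a Gaussian part, the rate is $\sqrt n$. This is due to Jacod and Protter \cite{JP} for $X^n-X$, and to Ben Alaya and Kebaier \cite{BK} and Dereich and Li \cite{DL} for the multilevel error. Without a Gaussian part, Jacod \cite{J} identified five regimes for $X^n-X$, according to the behavior of $F$ near zero. Wang \cite{W} extended his analysis to pure jump It\^o semimartingales, and Wang and Ye \cite{WY} recently treated McKean--Vlasov equations with a symmetric stable driver of index in $(1,2)$. The five regimes for $U^{n,m}$ were settled by Ben Alaya, Kebaier and Ngo \cite{BKN}, whose proof is the only one we know. Like that of \cite{J}, it cuts the jumps at a level $\beta_n$ tuned to each regime and isolates the first large jump of each time step. It then estimates a long list of triangular arrays, regime by regime.

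We prove the theorems of \cite{BKN} in another way. Let $\xi_1,\dots,\xi_m$ be the increments of $Y$ over the fine steps of one coarse step. In four regimes the leading local error is a multiple of $\sum_k(\xi_1+\dots+\xi_{k-1})\xi_k$. Conditionally on the past, each term has an explicit characteristic function, and its average is given by Fubini's theorem in terms of a single measure, the image $\Pi$ of $F\otimes F$ under $(x,y)\mapsto xy$. The rates, the stable limits and the deterministic limit of the asymmetric Cauchy regime are all read from the tails of $\Pi$. There is only one rest term, and tightness comes from the same computation. In the fifth regime, where $Y$ has finite variation, we realize $\xi_1,\dots,\xi_m$ as simultaneous increments of $m$ independent processes with sum $Y$. The extra randomness of the limit is then present from the start, and a Taylor expansion finishes the proof.

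The regimes, the localization and the form of the error equation are those of \cite{J}, and the limits are those of \cite{BKN}. Both papers use characteristic functions for parts of their arguments, and truncated versions of $\Pi$ appear in them. The asymptotic independence of the fine steps is a theme of \cite{BKN}, where it is checked pair by pair. The logarithm in the tail of a product of two Pareto-type variables is classical; see Cline \cite{C} and Davis and Resnick \cite{DR}. So is the telescoping of conditional characteristic functions \cite[Chapter VIII]{JS}. We use no estimate from \cite{J} or \cite{BKN}. Apart from textbook facts, we import only the three general results stated in Appendix~\ref{app:C}.

Section~\ref{sec:2} sets out the hypotheses and two lemmas on $F$. Section~\ref{sec:3} states the theorems and specifies the grid and the topology for which each one holds. Section~\ref{sec:4} contains the error analysis. The rest term is treated in Appendix~\ref{app:A}, and the two lemmas are proved in Appendix~\ref{app:B}.

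\section{General settings and notations}\label{sec:2}

Throughout, $f$ is globally Lipschitz and of class $\mathcal C^2$, and $g=ff'$. For $\beta>0$ put $\theta_+(\beta)=F((\beta,\infty))$, $\theta_-(\beta)=F((-\infty,-\beta))$ and $\theta(\beta)=\theta_+(\beta)+\theta_-(\beta)$. For $0<\alpha<2$, the hypotheses are labelled as in \cite{J,BKN}:
\begin{itemize}
\item[$(\mathbf H_1^\alpha)$] $\theta(\beta)\le C\beta^{-\alpha}$ on $(0,1]$;
\item[$(\mathbf H_2^\alpha)$] $\beta^\alpha\theta_\pm(\beta)\to\theta_\pm$ as $\beta\to0$, with $\theta:=\theta_++\theta_->0$; we then write $\theta'=\theta_+-\theta_-$;
\item[$(\mathbf H_3)$] $F$ is symmetric;
\item[$(\mathbf H_4)$] $b=0$.
\end{itemize}
The five cases and their rates $u_n=u_{n,m}$, for $n\ge2$, are the following.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{lll}
\textbf{(C1)}&\int_{|x|\le1}|x|F(dx)<\infty,& u_n=\frac{mn}{m-1};\\
\textbf{(C2)}&(\mathbf H_1^\alpha)\text{ with }\alpha<1,\ (\mathbf H_3)\text{ and }(\mathbf H_4),\qquad& u_n=\big[\frac{mn}{(m-1)\log n}\big]^{1/\alpha};\\
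\textbf{(C3)}&(\mathbf H_1^\alpha)\text{ with }\alpha=1,& u_n=\frac{mn}{(m-1)(\log n)^2};\\
\textbf{(C4)}&(\mathbf H_1^\alpha)\text{ with }\alpha=1,\text{ and }(\mathbf H_3),& u_n=\frac{mn}{(m-1)\log n};\\
\textbf{(C5)}&(\mathbf H_1^\alpha)\text{ with }\alpha>1,& u_n=\big[\frac{mn}{(m-1)\log n}\big]^{1/\alpha}.
\end{array}
\]
In (C1) we set $d=b-\int_{|x|\le1}xF(dx)$. Each case contains the case of the same name in \cite{BKN}, because $(\mathbf H_2^\alpha)$ implies $(\mathbf H_1^\alpha)$, and $(\mathbf H_1^\alpha)$ with $\alpha<1$ implies (C1).

Constants $C$ do not depend on $n$. For processes, $\law$ refers to the Skorokhod $J_1$ topology, with one time change for all coordinates, and $\|\cdot\|$ is the supremum norm on $[0,1]$. Paths are extended as constants after time $1$. All our limits are a.s.\ continuous at $1$, so time changes may be taken on $[0,2]$.

It is enough to prove the theorems under the following assumption, which is in force in all lemmas and propositions:
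\begin{itemize}
\item[\textbf{(A)}] $f$ has compact support, and $|\Delta Y|\le p$ for some $p\ge1$.
\end{itemize}
Indeed, delete the jumps of $Y$ of size larger than $p$, and replace $f$ by a compactly supported $\mathcal C^2$ function equal to $f$ on $[-p,p]$. This preserves the case and the constants $b,d,\theta_\pm$. The two schemes and the limit processes of Section~\ref{sec:3} are unchanged on the event that no jump is deleted and $\|X\|,\|X^n\|,\|X^{nm}\|<p$. By Theorem~\ref{thm:euler}, the probability of this event tends to $1$ as $p\to\infty$, uniformly in $n$. Tightness, convergence in law and convergence in probability therefore carry over.

\subsection{Some estimates on the L\'evy measure}

This subsection concerns (C2)--(C5). Under (A) we have
\begin{equation}\label{eq:psi}
\psi(\lambda)=\ii b'\lambda+\int(e^{\ii\lambda x}-1-\ii\lambda x)F(dx),\qquad b'=\E Y_1,
\end{equation}
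with $b'=0$ in (C2). Put $\varphi(x)=|x|^{\alpha\wedge1}+x^2$, and note that $\varphi(x)^2\le2\varphi(x^2)$.

\begin{lemma}\label{lem:psi}
In cases (C2)--(C5), the following hold for all real $v,x,y$ and all $t\in[0,1]$:
\begin{enumerate}[\rm(i)]
\item $|\psi(vu_nx)|\le C_v\,\dfrac{n}{\log n}\,\varphi(x)$;
\item $\int\varphi(z^2)F(dz)<\infty$ and $\E\varphi(Y_t^2)\le Ct$;
\item $|\psi(x+y)|\le2|\psi(x)|+2|\psi(y)|$.
\end{enumerate}
\end{lemma}

The limits are governed by the quantities
\[
\chi(\lambda)=\iint(e^{\ii\lambda xy}-1-\ii\lambda xy)F(dx)F(dy),\qquad \tau_n=\frac{m-1}{2mn}.
\]

\begin{lemma}\label{lem:chi}
In cases (C2)--(C5), every subsequence has a further subsequence along which
\begin{equation}\label{eq:chi}
\tau_n\chi(vu_n)\longrightarrow\Psi(v)\quad\text{for all }v\in\R,
\end{equation}
where $\Psi$ is the exponent of a L\'evy process. Under $(\mathbf H_2^\alpha)$ the whole sequence converges, and $\Psi(v)$ equals
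\begin{align}
&\frac{\alpha\theta^2}{4}\int\big(e^{\ii vz}-1-\ii vz\one_{\{|z|\le1\}}\big)\frac{dz}{|z|^{1+\alpha}}&&\text{in (C2) and (C4)},\label{eq:Psi24}\\
&-\ii v\,\theta'^2/4&&\text{in (C3)},\label{eq:Psi3}\\
&\frac\alpha2\int\big[(\theta_+^2+\theta_-^2)\one_{\{z>0\}}+2\theta_+\theta_-\one_{\{z<0\}}\big](e^{\ii vz}-1-\ii vz)\frac{dz}{|z|^{1+\alpha}}&&\text{in (C5)}.\label{eq:Psi5}
\end{align}
\end{lemma}

\subsection{Decomposition along the two grids}

Let $h=1/(nm)$. For $1\le i\le n$ and $0\le k\le m$, put
\[
t_{i,k}=\frac{i-1}{n}+kh,\qquad X_{i,k}=X^{nm}_{t_{i,k}},\qquad S_{i,k}=Y_{t_{i,k}}-Y_{t_{i,0}}.
\]
The variables $\xi_{i,k}=S_{i,k}-S_{i,k-1}$, $1\le k\le m$, are i.i.d.\ with the law of $Y_h$. We call $(t_{i,0},t_{i,m}]$ the $i$-th cell. Finally, set
\[
\oY^n=Y_{\eta_n},\qquad \oX^n=X^n_{\eta_n},\qquad \hU^n=u_nU^{n,m},\qquad \oU^n=\hU^n_{\eta_n}.
\]
Thus $\hU^n$ is the normalized error on the fine grid, and $\oU^n$ is the same error on the coarse grid.

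\section{Main results}\label{sec:3}

The next three statements correspond to Theorems 3.1, 3.2 and 3.4 of \cite{BKN}. In the last two, $U$ is the unique solution of
\begin{equation}\label{eq:U}
U_t=\int_0^tf'(X_{s-})U_{s-}\,dY_s-Z_t .
\end{equation}

\begin{theorem}\label{thm:tight}
In each of the five cases, the sequence $(\oY^n,\oU^n)$ is tight. In (C2)--(C5), so is $(\oY^{nm},\hU^n)$.
\end{theorem}

\begin{proof}
In (C1), apply Theorem~\ref{thm:C1}. In the other cases, Lemma~\ref{lem:chi} shows that every subsequence has a further one satisfying \eqref{eq:chi}. Along it, both sequences converge in law by Propositions~\ref{prop:coarse} and~\ref{prop:fine}.
\end{proof}

\begin{theorem}\label{thm:C1}
In case (C1), $(\oY^n,\oU^n)\law(Y,U)$, with
\begin{multline}\label{eq:Z1}
Z_t=d\sum_{q:R_q\le t}\Big(g(X_{R_q-})\Delta Y_{R_q}\frac{\lfloor m\Upsilon_q\rfloor}{m-1}+\big(f(X_{R_q})-f(X_{R_q-})\big)\Big(1-\frac{\lfloor m\Upsilon_q\rfloor}{m-1}\Big)\Big)\\
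+\frac{d^2}{2}\int_0^tg(X_{s-})\,ds .
\end{multline}
Here $(R_q)$ enumerates the jump times of $Y$, and the $\Upsilon_q$ are i.i.d., uniform on $[0,1]$ and independent of $Y$. The finite-dimensional distributions of $(\oY^n,\hU^n)$ converge to those of $(Y,U)$ as well.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:C1} allows us to apply Proposition~\ref{prop:transfer} with $V^n=0$ and $\cR^n=Z^n$. For the last claim, fix $t$ and let $T=\sum_k|\xi_{i,k}|$, where $i$ is the cell containing $t$. By \eqref{eq:step} below, $|\hU^n_t-\oU^n_t|\le C(\|\oU^n\|T+u_nT^2)$. This tends to $0$ in probability because $\E T\le C/n$. As $(Y,U)$ has no fixed discontinuity, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
In cases (C2)--(C5), assume $(\mathbf H_2^\alpha)$. Then
\[
(\oY^n,\oU^n)\law(Y,U)\qquad\text{and}\qquad(\oY^{nm},\hU^n)\law(Y,U),
\]
and so $(\oY^n,\hU^n)$ converges in law to $(Y,U)$ for the product of the two Skorokhod topologies. Here $Z_t=\int_0^tg(X_{s-})\,dV_s$, where $V$ is a L\'evy process independent of $Y$, described as follows.
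\begin{enumerate}[\rm(a)]
\item In (C2) and (C4), $V$ is the symmetric $\alpha$-stable process with exponent \eqref{eq:Psi24}.
\item In (C3), $V_t=-\theta'^2t/4$. Moreover $\|\oU^n-U_{\eta_n}\|\pr0$ and $\|\hU^n-U_{\eta_{nm}}\|\pr0$.
\item In (C5), $V$ is the $\alpha$-stable process with exponent \eqref{eq:Psi5}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chi}, \eqref{eq:chi} holds along the whole sequence with the stated exponent. Apply Propositions~\ref{prop:coarse} and~\ref{prop:fine}.
\end{proof}

\begin{remark}\label{rem:grid}
The theorems of \cite{BKN} are printed for $(\oY^n,\hU^n)$, while the argument given there (Proposition 4.2 and Corollary 4.3) concerns $(\oY^n,\oU^n)$. We have stated what holds for each grid, because the distinction matters. A jump of $Y$ reaches $\hU^n$ at the next fine time and $\oY^n$ at the next coarse time, which is why the product topology is used for this pair; compare \cite{JP,H}. Likewise $U$ jumps off the grid, so uniform convergence in (b) must refer to the sampled limit.

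In (C1), $\hU^n$ need not even be tight. Take $f(x)=x$, $x_0=1$, and let $Y$ be a subordinator with drift $d>0$ and $\theta(\varepsilon)>0$. Then $X_{i,k}\ge1$ and $\xi_{i,k}\ge dh$. By \eqref{eq:step}, the jump of $-\hU^n$ at $t_{i,k}$ is at least $(-\oU^n_{t_{i,0}}+u_nS_{i,k-1})\xi_{i,k}$, and induction gives $-\oU^n_t\ge d^2\eta_n(t)/2$. With probability bounded away from $0$, we have $\xi_{i,1}>\varepsilon$ in some cell with $t_{i,0}\ge1/2$. In that event $\hU^n$ has two jumps at distance $h$, of sizes at least $d^2\varepsilon/4$ and $d\varepsilon/(m-1)$. This rules out $J_1$ tightness.
\end{remark}

\section{Error analysis}\label{sec:4}

The definitions of the two schemes give
\begin{equation}\label{eq:step}
\hU^n_{t_{i,k}}-\hU^n_{t_{i,k-1}}=u_n\big[f(X^n_{t_{i,0}})-f(X_{i,0})\big]\xi_{i,k}-u_n\big[f(X_{i,k-1})-f(X_{i,0})\big]\xi_{i,k}.
\end{equation}
Since $X_{i,0}=\oX^n_{t_{i,0}}-\oU^n_{t_{i,0}}/u_n$, summation yields
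\begin{gather}
\oU^n_t=\int_0^tu_n\big[f(\oX^n_{s-})-f(\oX^n_{s-}-\oU^n_{s-}/u_n)\big]\,d\oY^n_s-Z^n_t,\label{eq:Un}\\
Z^n_t=u_n\sum_{i\le nt}\sum_{k=1}^m\big[f(X_{i,k-1})-f(X_{i,0})\big]\xi_{i,k}.\notag
\end{gather}

\begin{proposition}\label{prop:transfer}
Let $V^n_t=\sum_{i\le nt}v_n(\xi_{i,1},\dots,\xi_{i,m})$ for some Borel functions $v_n$, and write
\begin{equation}\label{eq:dec}
Z^n_t=\sum_{i\le nt}g(X_{i,0})\Delta V^n_{i/n}+\cR^n_t .
\end{equation}
If $(\oY^n,V^n,\cR^n)\law(Y,V,\cR)$, then $(\oY^n,\oU^n)\law(Y,U)$, where $U$ solves \eqref{eq:U} with $Z=\int_0^\cdot g(X_{s-})dV_s+\cR$. If in addition $V$ is deterministic and $\cR=0$, then $\|\oU^n-U_{\eta_n}\|\pr0$.
\end{proposition}

\begin{proof}
By \eqref{eq:Un}, the pair $\Xi^n=(\oX^n,\oU^n)$ solves $\Xi^n=(x_0,-\cR^n)+\int_0^\cdot\sigma_n(\Xi^n_{s-})\,d(\oY^n,V^n)_s$, where
\[
\sigma_n(x,y)=\begin{pmatrix}f(x)&0\\ u_n[f(x)-f(x-y/u_n)]&-g(x-y/u_n)\end{pmatrix}\longrightarrow\begin{pmatrix}f(x)&0\\ f'(x)y&-g(x)\end{pmatrix}
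\]
locally uniformly. Theorems~\ref{thm:walk} and~\ref{thm:KP} give the first claim.

In the second situation, $V$ is continuous and $U$ is an adapted process on the original space. Then $(\oY^n,V^n,\cR^n,U_{\eta_n})\to(Y,V,0,U)$ in probability. Append $U_{\eta_n}$ to the input $(x_0,-\cR^n)$, with a zero row in $\sigma_n$. Theorem~\ref{thm:KP} now gives $(\oU^n,U_{\eta_n})\law(U,U)$, so the difference of the two components tends to $0$ uniformly in probability.
\end{proof}

\subsection{Asymptotic behavior of the couple $(\oY^n,Z^n)$ in case (C1)}

\begin{proposition}\label{prop:C1}
In case (C1), $(\oY^n,Z^n)\law(Y,Z)$, with $Z$ given by \eqref{eq:Z1}.
\end{proposition}

\begin{proof}
\emph{The coupling.} Give the jump at time $R_q$ the label $1+\lfloor m\Upsilon_q\rfloor$. Let $Y^k_t$ be $dt/m$ plus the sum of the jumps with label $k$ up to time $t$. By the marking theorem for Poisson processes, $Y^1,\dots,Y^m$ are independent L\'evy processes with exponent $\psi/m$, and their sum is $Y$. Hence the array $(Y^k_{i/n}-Y^k_{(i-1)/n})_{i,k}$ has the same law as $(\xi_{i,k})$, and the same row sums.

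In this proof we redefine $\xi_{i,k}$ to be this new array, and build $X_{i,k}$ and $Z^n$ from it. This changes neither $\oY^n$ nor $\oX^n$, nor their joint law with $(X_{i,k})$ and $Z^n$. In particular, $\max_i|X_{i,0}-\oX^n_{t_{i,0}}|$ keeps its law, and Theorem~\ref{thm:euler} gives
\begin{equation}\label{eq:cons}
\max_i|X_{i,0}-X_{t_{i,0}}|\pr0 .
\end{equation}
Since $(Y,Z)_{\eta_n}\to(Y,Z)$ pathwise for the Skorokhod topology, it suffices to show that $\|Z^n-Z_{\eta_n}\|\pr0$.

\emph{Removing the small jumps.} For $x\in\R$ and $y\in\R^m$, put
\[
x^0=x,\qquad x^k=x^{k-1}+f(x^{k-1})y_k,\qquad\Phi(x,y)=\sum_{k=1}^m\big[f(x^{k-1})-f(x)\big]y_k,
\]
so that $Z^n_t=u_n\sum_{i\le nt}\Phi(X_{i,0},\xi_{i,\cdot})$. Fix $\varepsilon>0$, and obtain $\tilde\xi_{i,k}$ from $\xi_{i,k}$ by deleting the jumps of size at most $\varepsilon$. Put $\tilde Z^n_t=u_n\sum_{i\le nt}\Phi(X_{i,0},\tilde\xi_{i,\cdot})$, and let $\tilde Z$ be \eqref{eq:Z1} with the sum restricted to $|\Delta Y_{R_q}|>\varepsilon$. With $\delta_\varepsilon=\int_{|x|\le\varepsilon}|x|F(dx)$, we have
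\[
\E\|Z-\tilde Z\|\le C\delta_\varepsilon,\qquad \E|\xi_{i,k}-\tilde\xi_{i,k}|\le h\delta_\varepsilon,\qquad \E|\xi_{i,k}|+\E|\tilde\xi_{i,k}|\le Ch,
\]
where $C$ does not depend on $\varepsilon$. Let $x^k$ and $\tilde x^k$ be the above recursions started at $x$ and driven by $\xi_{i,\cdot}$ and $\tilde\xi_{i,\cdot}$. As $f$ is bounded and Lipschitz,
\begin{align*}
|x^k-\tilde x^k|&\le(1+C|\xi_{i,k}|)\,|x^{k-1}-\tilde x^{k-1}|+C|\xi_{i,k}-\tilde\xi_{i,k}|,\\
|\Phi(x,\xi_{i,\cdot})-\Phi(x,\tilde\xi_{i,\cdot})|&\le C\sum_k\Big(|x^{k-1}-\tilde x^{k-1}|\,|\xi_{i,k}|+|\tilde x^{k-1}-x|\,|\xi_{i,k}-\tilde\xi_{i,k}|\Big).
\end{align*}
The pairs $(\xi_{i,k},\tilde\xi_{i,k})$, $k\le m$, are independent of each other and of $X_{i,0}$. The first line therefore gives $\E|x^k-\tilde x^k|\le Ch\delta_\varepsilon$. Since also $\E|\tilde x^k-x|\le Ch$, the second line has expectation at most $Ch^2\delta_\varepsilon$, uniformly in $x$. Thus $\E\|Z^n-\tilde Z^n\|\le Cu_nnh^2\delta_\varepsilon\le C\delta_\varepsilon$. As $\delta_\varepsilon\to0$ when $\varepsilon\to0$, it remains to prove $\|\tilde Z^n-\tilde Z_{\eta_n}\|\pr0$ for fixed $\varepsilon$.

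\emph{The expansion.} For $n$ large, each cell contains at most one jump of size larger than $\varepsilon$. In a cell with no such jump, every $\tilde\xi_{i,l}$ equals $dh$, and $f(\tilde x^{l-1})-f(x)=(l-1)dh\,g(x)+O(h^2)$. Since $u_nh=1/(m-1)$, this gives
\[
u_n\Phi(x,\tilde\xi_{i,\cdot})=\frac{d^2}{2n}\,g(x)+O(n^{-2}).
\]
In a cell with one such jump, of size $z$ and label $k$, the same expansion holds for $l\le k$, whereas $\tilde x^{l-1}=x+zf(x)+O(h)$ for $l>k$. Hence
\[
u_n\Phi(x,\tilde\xi_{i,\cdot})=\frac{d}{m-1}\Big[(k-1)\,g(x)z+(m-k)\big(f(x+zf(x))-f(x)\big)\Big]+O(n^{-1}).
\]
Both errors are uniform in $x$ and in $|z|\le p$. Now take $x=X_{i,0}$ and use \eqref{eq:cons}. The cells of the first kind give Riemann sums converging uniformly to the integral in \eqref{eq:Z1}. The finitely many other cells give the jumps of $\tilde Z$, because $X_{i,0}\to X_{R_q-}$ for the cell containing $R_q$, and $k-1=\lfloor m\Upsilon_q\rfloor$.
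\end{proof}

\subsection{Asymptotic behavior of the couple $(\oY^n,Z^n)$ in cases (C2)--(C5)}

In these cases \eqref{eq:dec} is used with
\[
V^n_t=u_n\sum_{i\le nt}\sum_{k=1}^mS_{i,k-1}\xi_{i,k},\qquad\cR^n_t=\sum_{i\le nt}\sum_{k=1}^mr_{i,k}\xi_{i,k},
\]
where $r_{i,k}=u_n\big[f(X_{i,k-1})-f(X_{i,0})-g(X_{i,0})S_{i,k-1}\big]$. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:rest}
We have $\|\cR^n\|\pr0$ and $\max_{i,k}|r_{i,k}\xi_{i,k}|\pr0$.
\end{lemma}

The main term is handled by the following computation.

\begin{lemma}\label{lem:mean}
Fix $w,v\in\R$ and put $\lambda=vu_n$. Uniformly in $t\in[0,1/n]$,
\[
\E\psi(w+\lambda Y_t)=\psi(w)+t\chi(\lambda)+O\Big(\frac1{\log n}\Big),\qquad
\E|\psi(w+\lambda Y_t)|^2=O\Big(\frac{n}{(\log n)^2}\Big).
\]
\end{lemma}

\begin{proof}
The second estimate follows from the three parts of Lemma~\ref{lem:psi}. For the first, put $a(x)=t\psi(\lambda x)$, so that $\E e^{\ii\lambda xY_t}=e^{a(x)}$. Since $\E Y_t^2<\infty$ and $\int x^2F(dx)<\infty$, we may apply Fubini's theorem in \eqref{eq:psi}:
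\[
\E\psi(w+\lambda Y_t)=\ii b'(w+\lambda b't)+\int\big(e^{\ii wx}e^{a(x)}-1-\ii wx-\ii\lambda b'tx\big)F(dx).
\]
By \eqref{eq:psi} again, $\int(a(x)-\ii\lambda b'tx)F(dx)=t\chi(\lambda)$. Therefore
\[
\E\psi(w+\lambda Y_t)-\psi(w)-t\chi(\lambda)=\ii b'^2\lambda t+\int(e^{a}-1-a)\,dF+\int(e^{\ii wx}-1)(e^{a(x)}-1)F(dx).
\]
The first term on the right vanishes in (C2), and is $O(u_n/n)=O(1/\log n)$ in the other cases. Since $\operatorname{Re}a\le0$, the two integrands are bounded by $|a|^2/2$ and $|wx|\,|a|$. By Lemma~\ref{lem:psi}, $|a|\le C\varphi/\log n$, and both $\varphi^2$ and $|x|\varphi$ are $F$-integrable.
\end{proof}

\begin{proposition}\label{prop:array}
Put $\zeta_{i,k}=(\xi_{i,k},\,u_nS_{i,k-1}\xi_{i,k})$. Along any subsequence satisfying \eqref{eq:chi},
\[
\Big(\sum_{i\le n\,\cdot}\zeta_{i,k}\Big)_{1\le k\le m}\law(Y^k,V^k)_{1\le k\le m}.
\]
The $2m$ limits are independent L\'evy processes. The exponent of $Y^k$ is $\psi/m$, and that of $V^k$ is $c_k\Psi$, where $c_k=\frac{2(k-1)}{m(m-1)}$.
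\end{proposition}

\begin{proof}
Fix real numbers $w_k,v_k$ and set
\[
H_k=w_k+v_ku_nS_{1,k-1},\qquad\Theta_k=\sum_{j\le k}H_j\xi_{1,j},\qquad\phi_k=\E e^{\ii\Theta_k},\qquad\gamma_k=h\psi(H_k).
\]
As $S_{1,k-1}=Y_{(k-1)h}$ and $nh^2(k-1)=c_k\tau_n$, Lemma~\ref{lem:mean} gives
\[
n\E\gamma_k\to\ell_k:=\psi(w_k)/m+c_k\Psi(v_k),\qquad n\E|\gamma_k|^2\to0 .
\]
Conditioning on $\xi_{1,1},\dots,\xi_{1,k-1}$, we get $\phi_k-\phi_{k-1}=\E[e^{\ii\Theta_{k-1}}(e^{\gamma_k}-1)]$. Now $\operatorname{Re}\gamma_k\le0$ and $\E|e^{\ii\Theta_{k-1}}-1|^2\le2|1-\phi_{k-1}|$. By the Cauchy--Schwarz inequality,
\[
n\,|\phi_k-\phi_{k-1}-\E\gamma_k|\le\tfrac12\,n\E|\gamma_k|^2+\big(2n|1-\phi_{k-1}|\big)^{1/2}\big(n\E|\gamma_k|^2\big)^{1/2}.
\]
Starting from $\phi_0=1$, induction on $k$ yields $n(\phi_k-1)\to\ell_1+\dots+\ell_k$. The characteristic function of our process at time $1$ is $\phi_m^n$, which therefore tends to $\exp(\ell_1+\dots+\ell_m)$. Theorem~\ref{thm:walk} concludes the proof.
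\end{proof}

\begin{proposition}\label{prop:coarse}
Along any subsequence satisfying \eqref{eq:chi}, $(\oY^n,\oU^n)\law(Y,U)$, where $Z=\int_0^\cdot g(X_{s-})dV_s$ and $V$ is a L\'evy process with exponent $\Psi$, independent of $Y$. If $V$ is deterministic, then $\|\oU^n-U_{\eta_n}\|\pr0$.
\end{proposition}

\begin{proof}
Sum over $k$ in Proposition~\ref{prop:array}. As $\sum_kc_k=1$, this gives $(\oY^n,V^n)\law(Y,V)$. Apply Lemma~\ref{lem:rest} and Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Passage to the fine grid in cases (C2)--(C5)}

\begin{proposition}\label{prop:fine}
In the setting of Proposition~\ref{prop:coarse}, $(\oY^{nm},\hU^n)\law(Y,U)$. If $V$ is deterministic, then $\|\hU^n-U_{\eta_{nm}}\|\pr0$.
\end{proposition}

\begin{proof}
Independent L\'evy processes have no common jumps, and the map $(y,y')\mapsto\sup_t(|\Delta y_t|\wedge|\Delta y'_t|)$ is continuous for the Skorokhod topology on pairs. By Proposition~\ref{prop:array}, it follows that $\max_i\max_{j\ne k}(|\zeta_{i,j}|\wedge|\zeta_{i,k}|)\pr0$. By \eqref{eq:step},
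\begin{equation}\label{eq:jump}
|\Delta\hU^n_{t_{i,k}}|\le C(1+\|\oU^n\|)\,|\zeta_{i,k}|+|r_{i,k}\xi_{i,k}| .
\end{equation}
In view of Lemma~\ref{lem:rest}, there are variables $\delta_n\pr0$ such that, in every cell, all but one of the $m$ jumps of $(\oY^{nm},\hU^n)$ have size at most $\delta_n$. Move these jumps to the time of the remaining one. This alters the path by at most $m\delta_n$. The new path is $(\oY^n,\oU^n)$, up to a time change that moves no point by more than $1/n$. The first claim follows.

If $V$ is deterministic, the $V^k$ are continuous, so $\max_{i,k}u_n|S_{i,k-1}\xi_{i,k}|\pr0$. By \eqref{eq:jump}, the jumps of $D^n=\hU^n-U_{\eta_{nm}}$ are then bounded by a tight multiple of those of $(Y,U)_{\eta_{nm}}$, up to an error that is uniformly small in probability. Since $(Y,U)$ is c\`adl\`ag, the second largest jump of $(Y,U)_{\eta_{nm}}$ in a cell tends to $0$, uniformly over the cells. So all but one of the jumps of $D^n$ in each cell are uniformly small. The remaining jump is small too, because $\max_i|D^n_{i/n}|\pr0$ by Proposition~\ref{prop:coarse}.
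\end{proof}

\subsection{Conclusion}

In (C2)--(C5), the noise in the limit is the small-time limit of a single L\'evy process, the one with exponent $\chi$, observed at time $\tau_n$ and multiplied by $u_n$. The refinement factor $m$ enters through $\tau_n=n\binom m2h^2$, which counts the pairs of fine steps within the cells. In (C1), the variable $1+\lfloor m\Upsilon_q\rfloor$ is the index of the component $Y^k$ that carries the $q$-th jump.

\appendix

\section{Proof of Lemma \ref{lem:rest} on the rest term}\label{app:A}

Let $T_i=\sum_l|\xi_{i,l}|$. Under (A) we have $|X_{i,l}-X_{i,0}|\le CT_i$, and hence
\[
|X_{i,k-1}-X_{i,0}-f(X_{i,0})S_{i,k-1}|=\Big|\sum_{l<k}\big[f(X_{i,l-1})-f(X_{i,0})\big]\xi_{i,l}\Big|\le CT_i^2 .
\]
Taylor's formula gives $|r_{i,k}|\le Cu_nT_i^2$. Since $\varphi(CT_i^2)\le C'\sum_l\varphi(\xi_{i,l}^2)$, parts (i) and (ii) of Lemma~\ref{lem:psi} yield, for each $v\in\R$,
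\[
\E|\psi(vr_{i,k})|\le C_v\frac{n}{\log n}\,\E\varphi(Y_h^2)\le\frac{C_v}{\log n}.
\]

Number the fine steps $j=1,\dots,nm$ in time order, and put $M_j=\sum_{l\le j}r_l\xi_l$. The variable $r_j$ is $\mathcal F_{(j-1)h}$-measurable, and $\xi_j$ is independent of $\mathcal F_{(j-1)h}$. Given $\varepsilon>0$, let $N$ be the first $j$ with $|M_j|>\varepsilon$, and let $N=nm$ if there is none. Telescoping and conditioning, we obtain
\[
|\E e^{\ii vM_N}-1|=\Big|\sum_{j=1}^{nm}\E\Big[\one_{\{N\ge j\}}e^{\ii vM_{j-1}}\big(e^{h\psi(vr_j)}-1\big)\Big]\Big|\le h\sum_{j=1}^{nm}\E|\psi(vr_j)|\le\frac{C_v}{\log n}.
\]
So $M_N\pr0$, and $\mathbb P(\max_j|M_j|>\varepsilon)=\mathbb P(|M_N|>\varepsilon)\to0$. Both claims follow. \qed

\section{Proof of the estimates on the L\'evy measure}\label{app:B}

Under (A) and $(\mathbf H_1^\alpha)$, the functions $\vartheta_\pm(\beta)=\beta^\alpha\theta_\pm(\beta)$ are bounded on $(0,\infty)$ and vanish on $[p,\infty)$. Note also that $u_n\ge1$.

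\begin{proof}[Proof of Lemma \ref{lem:psi}]
(i) If $F$ is symmetric, then
\[
|\psi(\lambda)-\ii b'\lambda|\le2\int(\lambda^2x^2\wedge1)F(dx)=4\lambda^2\int_0^{1/|\lambda|}z\theta(z)\,dz\le C|\lambda|^\alpha .
\]
In general, $|\psi(\lambda)-\ii b'\lambda|\le|\lambda|\int_0^p(|\lambda|z\wedge2)\theta(z)\,dz$. Hence $|\psi(\lambda)|$ is at most $C|\lambda|^\alpha$ in (C2) and (C4), at most $C|\lambda|\log(e+|\lambda|)$ in (C3), and at most $C(|\lambda|+|\lambda|^\alpha)$ in (C5). Take $\lambda=vu_nx$ and use $u_n^\alpha\le Cn/\log n$. In (C3), use instead $u_n\le Cn/(\log n)^2$ and $\log(e+|vu_nx|)\le C_v(1+|x|)\log n$.

(ii) The integral is finite because $2(\alpha\wedge1)>\alpha$. The cumulants of $Y_t$ are finite and linear in $t$, so $\E(Y_t^2+Y_t^4)\le Ct$. This settles the cases $\alpha\ge1$. In (C2), $\psi$ is real, so $\E(1-\cos\lambda Y_t)=1-e^{t\psi(\lambda)}\le t\int(1-\cos\lambda x)F(dx)$. Integrating against $\lambda^{-1-2\alpha}d\lambda$ on $(0,\infty)$ gives $\E|Y_t|^{2\alpha}\le t\int|x|^{2\alpha}F(dx)$.

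(iii) Combine $\psi(x+y)-\psi(x)-\psi(y)=\int(e^{\ii xz}-1)(e^{\ii yz}-1)F(dz)$ with $\int|e^{\ii xz}-1|^2F(dz)=-2\operatorname{Re}\psi(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
\emph{The tails of $\Pi$.} Let $\Pi$ be the image of $F\otimes F$ under $(x,y)\mapsto xy$. Its tails $\Pi_+(z)=\Pi((z,\infty))$ and $\Pi_-(z)=\Pi((-\infty,-z))$ vanish for $z\ge p^2$. We claim that
\begin{equation}\label{eq:tail1}
\Pi_\pm(z)\le Cz^{-\alpha}\log(e+1/z),\qquad z>0,
\end{equation}
and that under $(\mathbf H_2^\alpha)$, as $z\to0$,
\begin{equation}\label{eq:tail2}
\Pi_\pm(z)=(\alpha\kappa_\pm+o(1))\,z^{-\alpha}\log(1/z),\qquad\kappa_+=\theta_+^2+\theta_-^2,\quad\kappa_-=2\theta_+\theta_- .
\end{equation}
Indeed, $z^\alpha\Pi_\pm(z)$ is the sum, over the two pairs of signs $(s,s')$ with product $\pm$, of
\[
I_{s,s'}(z)=\int_{sx>z/p}\vartheta_{s'}(z/|x|)\,|x|^\alpha F(dx).
\]
By Fubini's theorem, $\int_{sx>\beta}|x|^\alpha F(dx)=\vartheta_s(\beta)+\alpha\int_\beta^\infty\vartheta_s(y)\,dy/y$. This is at most $C\log(e+1/\beta)$, which proves \eqref{eq:tail1}. Under $(\mathbf H_2^\alpha)$ it equals $(\alpha\theta_s+o(1))\log(1/\beta)$. For fixed $K$, the range $z/p<|x|\le Kz$ contributes at most $C(Kz)^\alpha\theta(z/p)=O(1)$ to $I_{s,s'}(z)$. On the range $|x|>Kz$, the factor $\vartheta_{s'}(z/|x|)$ is uniformly close to $\theta_{s'}$ when $K$ is large. Thus $I_{s,s'}(z)/\log(1/z)\to\alpha\theta_s\theta_{s'}$, which proves \eqref{eq:tail2}.

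\emph{Rescaling.} Let $\Pi^n$ be the measure with tails $\Pi^n_\pm(z)=\tau_n\Pi_\pm(z/u_n)$, and put $\pi(z)=(z\wedge1)\vee(-1)$. Then
\begin{equation}\label{eq:LK}
\tau_n\chi(vu_n)=\int\big(e^{\ii vz}-1-\ii v\pi(z)\big)\Pi^n(dz)-\ii vB_n,\qquad B_n=\int_1^{\infty}(\Pi^n_+-\Pi^n_-)(z)\,dz .
\end{equation}
The number $\epsilon_n=\tau_nu_n^\alpha\log n$ equals $1/(2\log n)$ in (C3) and $1/2$ in the other cases. By \eqref{eq:tail1},
\begin{equation}\label{eq:dom}
\Pi^n_\pm(z)\le C\epsilon_nz^{-\alpha}\log(e+1/z).
\end{equation}
The sequence $B_n$ is bounded. It vanishes in (C2) and (C4) by symmetry. In (C5), the bound \eqref{eq:dom} is integrable at infinity. In (C3), the integral stops at $p^2u_n$, so $|B_n|\le C\epsilon_n\log(p^2u_n)\le C$.

By Helly's theorem, every subsequence has a further one along which $B_n\to B$ and $\Pi^n\to\nu$ vaguely on $\R\setminus\{0\}$. By \eqref{eq:dom}, the quantity $\int_{|z|\le\delta}z^2\Pi^n(dz)+\Pi^n(|z|>1/\delta)$ tends to $0$ with $\delta$, uniformly in $n$. So $\nu$ is a L\'evy measure, and we may pass to the limit in \eqref{eq:LK}. This gives \eqref{eq:chi} with
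\[
\Psi(v)=\int\big(e^{\ii vz}-1-\ii v\pi(z)\big)\nu(dz)-\ii vB .
\]

\emph{The limit under $(\mathbf H_2^\alpha)$.} In all four cases $\alpha\log u_n\sim\log n$. In (C2), (C4) and (C5), \eqref{eq:tail2} gives $\Pi^n_\pm(z)\to\frac12\kappa_\pm z^{-\alpha}$. Hence $\nu$ has density $\frac\alpha2\kappa_\pm|z|^{-1-\alpha}$ on the two half-lines. In (C2) and (C4) we have $\kappa_\pm=\theta^2/2$ and $B=0$, which is \eqref{eq:Psi24}. In (C5), dominated convergence gives $B=\int(z-\pi(z))\nu(dz)$, which is \eqref{eq:Psi5}. In (C3), \eqref{eq:dom} gives $\nu=0$. Since $\kappa_+-\kappa_-=\theta'^2$, we get from \eqref{eq:tail2}
\[
B_n=\frac1{2(\log n)^2}\int_{1/u_n}^{p^2}(\Pi_+-\Pi_-)(z)\,dz=\frac{\theta'^2+o(1)}{2(\log n)^2}\cdot\frac{(\log u_n)^2}{2}\longrightarrow\frac{\theta'^2}{4},
\]
which is \eqref{eq:Psi3}. In each case the limit does not depend on the subsequence.
\end{proof}

\section{Some general tools}\label{appC}\label{app:C}

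None of the three results below depends on the behavior of $F$ near zero. A sequence of semimartingales $L^n$ has the property (UT) if the variables $\int_0^1H_s\,dL^n_s$ form a tight family as $n$ varies and $H$ ranges over the simple predictable processes bounded by $1$.

\begin{theorem}[{\cite[Theorem 3.1]{JP}}]\label{thm:euler}
If $f$ is Lipschitz, then $\|X^n-X\|\pr0$.
\end{theorem}

\begin{theorem}[{\cite[VII.3.6]{JS}; for (UT), see \cite[Lemma 2.1]{J}}]\label{thm:walk}
Let $L^n_t=\sum_{i\le nt}\zeta^n_i$. Assume that, for each $n$, the $\zeta^n_i$ are identically distributed random vectors, and that $\zeta_i^n$ is $\mathcal F_{i/n}$-measurable and independent of $\mathcal F_{(i-1)/n}$. If $L^n_1$ converges in law, then $L^n\law L$, where $L$ is the L\'evy process for which $L_1$ has the limiting law. Moreover $(L^n)$ has (UT) for the filtrations $(\mathcal F_{\eta_n(t)})$.
\end{theorem}

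\begin{theorem}[{Kurtz and Protter \cite[Theorem 5.4]{KP}; see also \cite[Section IX.6]{JS}}]\label{thm:KP}
Let $(L^n)$ be $\R^q$-valued semimartingales with (UT). Let $J^n$ be adapted c\`adl\`ag $\R^r$-valued processes such that $(J^n,L^n)\law(J,L)$. Let $\sigma_n,\sigma:\R^r\to\R^{r\times q}$ be locally Lipschitz and of linear growth, uniformly in $n$, with $\sigma_n\to\sigma$ locally uniformly. Suppose that $\Xi^n=J^n+\int_0^\cdot\sigma_n(\Xi^n_{s-})dL^n_s$. Then $L$ is a semimartingale for the filtration generated by $(J,L)$, and $(J^n,L^n,\Xi^n)\law(J,L,\Xi)$, where $\Xi$ is the unique solution of $\Xi=J+\int_0^\cdot\sigma(\Xi_{s-})dL_s$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BK} M.~Ben Alaya and A.~Kebaier. Central limit theorem for the multilevel Monte Carlo Euler method. \emph{Ann. Appl. Probab.}, 25(1):211--234, 2015.

\bibitem{BKN} M.~Ben Alaya, A.~Kebaier and T.~B.~T. Ngo. Asymptotic behavior of the multilevel type error for SDEs driven by a pure jump L\'evy process. arXiv:2104.13812, 2021.

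\bibitem{C} D.~B.~H. Cline. Convolution tails, product tails and domains of attraction. \emph{Probab. Theory Related Fields}, 72:529--557, 1986.

\bibitem{DR} R.~Davis and S.~Resnick. Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.}, 14(2):533--558, 1986.

\bibitem{DL} S.~Dereich and S.~Li. Multilevel Monte Carlo for L\'evy-driven SDEs: central limit theorems for adaptive Euler schemes. \emph{Ann. Appl. Probab.}, 26(1):136--185, 2016.

\bibitem{Gil} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.}, 56:607--617, 2008.

\bibitem{H} M.~Hirokane. Asymptotic error distributions for Euler--Maruyama schemes with additive semimartingale noise. arXiv:2610.20225, 2026.

\bibitem{J} J.~Jacod. The Euler scheme for L\'evy driven stochastic differential equations: limit theorems. \emph{Ann. Probab.}, 32(3):1830--1872, 2004.

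\bibitem{JP} J.~Jacod and P.~Protter. Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.}, 26(1):267--307, 1998.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit theorems for stochastic processes}. Springer, Berlin, second edition, 2003.

\bibitem{KP} T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.}, 19(3):1035--1070, 1991.

\bibitem{W} H.~Wang. The Euler scheme for a stochastic differential equation driven by pure jump semimartingales. \emph{J. Appl. Probab.}, 52:149--166, 2015.

\bibitem{WY} T.~Wang and M.~Ye. Asymptotic error of the Euler--Maruyama scheme for McKean--Vlasov SDEs driven by $\alpha$-stable processes. arXiv:2611.24467, 2026.

\end{thebibliography}
\end{document}
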